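\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\tM}{\widetilde M}
\newcommand{\Ns}{N^{\mathrm{same}}}
\newcommand{\No}{N^{\mathrm{opp}}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}

\begin{document}
\title[Orthogeodesics in a homology class]{The same-side bias of orthogeodesics in a homology class}
\author{Claude}
\date{Autonomous unpublished manuscript}

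\begin{abstract}
We fix a primitive closed geodesic $l$ on a compact hyperbolic surface and sort the orthogeodesics to $l$ in a given homology class by the side on which they return. We prove that same-side returns eventually outnumber opposite-side returns, for every surface, every $l$ and every class, and we find the asymptotics of the excess.
\end{abstract}
\maketitle

\section{Introduction}

Let $M=\Gamma\backslash\HH$ be a compact oriented hyperbolic surface of genus $g$ and area $V$. Let $l$ be an oriented primitive closed geodesic of length $\ell$, not necessarily simple. An \emph{orthogeodesic} is an oriented geodesic segment $o$ that meets $l$ at a right angle at both ends. We write $C(o)$ for the hyperbolic cosine of its length. We put $\sgn(o)=1$ if $o$ returns to $l$ on the side from which it left, and $\sgn(o)=-1$ otherwise. For either sign, the number of orthogeodesics with $C(o)\le X$ is asymptotic to $\ell^2X/(\pi V)$, see \cite{good,mmw,bv}. The question is whether one sign stays ahead.

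Burrin and Voskou \cite{bv} found that the answer depends on the first positive Laplace eigenvalue $\lambda_1$. If $\lambda_1>1/4$, the lead changes infinitely often for every $l$. If $\lambda_1<2/9$, same-side returns eventually lead for a set of geodesics $l$ of density one. For $2/9\le\lambda_1\le1/4$ they obtain this conclusion after smoothing, or for a set of $X$ of density one. They also construct geodesics without bias on surfaces with arbitrarily small $\lambda_1$, and they show that opposite-side returns never keep the lead. They leave open the geometric meaning of the bias and of the threshold $1/4$.

In this article we run the race inside one homology class. The spectral hypothesis and the exceptional geodesics then both disappear. Closing $o$ along $l$ gives a class
$$h(o)\in H=H_1(M,\Z)/\Z[l].$$
The rank $d$ of $H$ is $2g-1$ if $[l]\ne0$ and $2g$ if $[l]=0$. Let $\Ns_h(X)$ and $\No_h(X)$ count the orthogeodesics with $C(o)\le X$ and $h(o)=h$ that have sign $1$ and $-1$, respectively.

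\begin{theorem}\label{main}
For every $M$ and $l$ there are an integer $k\ge1$ and a constant $c>0$ such that, for every $h\in H$,
$$\Ns_h(X)-\No_h(X)=\frac{c\,X}{(\log X)^{d/2+k}}\left(1+O_h\Big(\frac1{\log X}\Big)\right)$$
as $X\to\infty$. In particular, $\Ns_h(X)>\No_h(X)$ for all large $X$. We have $k=1$ if and only if $[l]\neq0$, and $k=2$ if $l$ is simple and separating.
\end{theorem}

For $[l]\ne0$ the bias has a geometric description. Let $\cH$ be the space of real harmonic $1$-forms on $M$ with the $L^2$-norm, and let $\cH_l$ be the subspace on which $\int_l\theta=0$. For $h\in H$ let $\norm h$ be the norm of the functional $\theta\mapsto\int_h\theta$ on $\cH_l$. Let $\tau\in\cH_l$ be the form whose periods are the intersection numbers with $l$, so that $\int_h\tau=h\cdot l$.

\begin{theorem}\label{local}
Assume $[l]\ne0$ and fix $B>0$. Uniformly for $\norm h\le B\sqrt{\log X}$ we have
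$$\frac{\Ns_h(X)-\No_h(X)}{\Ns_h(X)+\No_h(X)}=\frac{\pi^2V}{8\ell^2\log X}\left(\norm\tau^2-\frac{V\,(h\cdot l)^2}{2\log X}\right)+O\Big(\frac1{(\log X)^2}\Big).$$
\end{theorem}

The proof shows that $h(o)$ follows a Gaussian law under which $h(o)\cdot l$ has variance $2\norm\tau^2(\log X)/V$. So, to leading order, same-side returns win when the intersection number is within one standard deviation of zero, and opposite-side returns win beyond it. Both outcomes also occur in fixed residue classes.

\begin{corollary}\label{residues}
For every $M$ and $l$ and all sufficiently large $m$, same-side returns eventually lead among the orthogeodesics with $h(o)\in mH$. In some other class of $H/mH$, opposite-side returns eventually lead.
\end{corollary}

The first assertion says that the lifts of $l$ to the finite cover with group $H/mH$ have an eventual same-side bias in the sense of \cite{bv}.

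To isolate a class we integrate over the characters of $H$, as Phillips and Sarnak \cite{ps} and Katsuda and Sunada \cite{ks} did for closed geodesics. We conjugate the twisted Laplacians to a family acting on a fixed space and perturb it at the trivial character, see \cite{ps,pr}. Close to that character every surface has a small eigenvalue. Its contribution to the signed count is a positive multiple of the squared normal period of its eigenfunction along $l$. In the untwisted case this positivity is the source of the bias in \cite{bv}.

The main difficulty is to show that the normal period does not vanish identically when $[l]=0$. We deduce this from Theorem \ref{complete}, which says that the twisted ground states near the trivial character span a dense subspace of the smooth functions on the homology cover.

\begin{remark}
The homological form of the question is not posed in \cite{bv}. Our results do not remove the condition $\lambda_1<2/9$ from their theorem on the unrestricted count.
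\end{remark}

\begin{remark}
The proof of Theorem \ref{complete} uses non-unitary characters and exponentials of holomorphic functions. Related ideas appear in the study of Bloch varieties \cite{kt}, of embedded eigenvalues for periodic operators \cite{kv}, and of the Calder\'on problem on surfaces \cite{gt}.
\end{remark}

Implied constants may depend on $M$ and $l$. They never depend on a character.

\section{The hyperbolic Eisenstein series}

Let $I\subset\HH$ be a lift of $l$, and let $\Gamma_l$ be its stabilizer in $\Gamma$. This group is infinite cyclic. Let $r(z)$ be the signed distance from $z$ to $I$, and put $t=\sinh r$. In the hyperboloid model $t(z)=\langle z,n\rangle$, where the fixed vector $n$ is the unit normal along $I$. If $x$ denotes arclength along $I$, the area element in the coordinates $(x,t)$ is $dx\,dt$. We take the Laplacian $\Delta$ to be nonnegative. On functions of $t$ it acts as $-\partial_t(1+t^2)\partial_t$.

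For $\gamma\notin\Gamma_l$ the geodesics $I$ and $\gamma I$ have no common endpoint, since $\Gamma$ is discrete. So they either cross or have a unique common perpendicular. Orthogeodesics correspond bijectively to the double cosets $\Gamma_l\gamma\Gamma_l$ of the second kind, and $h(o)$ is the image of $\gamma$ in $H$.

Let $\widehat H$ be the group of unitary characters of $H$. We view them as characters of $\Gamma$ trivial on $\Gamma_l$. For $\kappa\in\{0,1\}$ and $\chi\in\widehat H$ we study the Dirichlet series
$$Z_\kappa(s,\chi)=\sum_o\frac{\sgn(o)^\kappa\,\overline\chi(h(o))}{C(o)^s}.$$
We write $\sigma=\Re s$. Put $\varphi_{\kappa,s}(t)=t^\kappa(1+t^2)^{-(s+\kappa)/2}$ and
$$E_\kappa(z,s,\chi)=\sum_{\gamma\in\Gamma_l\backslash\Gamma}\overline\chi(\gamma)\,\varphi_{\kappa,s}(t(\gamma z)).$$
Series of this type go back to Huber \cite{huber} and Kudla and Millson \cite{km}. For twists by characters see \cite{risager}.

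The region $\abs t\le R$ in $\Gamma_l\backslash\HH$ has area $2\ell R$, so it contains $O(1+R)$ points of any $\Gamma$-orbit. Hence for $\sigma>1$ the series $E_\kappa$ and its derivatives in $z$ converge absolutely and locally uniformly. For $\sigma\ge2$ the sum is bounded independently of $z$, $s$ and $\chi$. It lies in the space $L^2(\chi)$ of functions that satisfy $f(\gamma z)=\chi(\gamma)f(z)$ and are square integrable over $M$. Differentiating $\varphi_{\kappa,s}$ twice gives
\begin{equation}\label{shift}
(\Delta-s(1-s))E_\kappa(z,s,\chi)=(s+\kappa)^2E_\kappa(z,s+2,\chi).
\end{equation}

For a $\Gamma_l$-invariant function $f$ we define the period and the normal period by
$$\wp_0(f)=\int_{\Gamma_l\backslash I}f\,dx,\qquad \wp_1(f)=\int_{\Gamma_l\backslash I}\partial_nf\,dx.$$
We also set
$$J_\kappa(s)=s^\kappa\int_\R(\cosh y)^{-s-\kappa}\,dy=s^\kappa\sqrt\pi\,\frac{\Gamma((s+\kappa)/2)}{\Gamma((s+\kappa+1)/2)}.$$
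Then $J_0(1)=\pi$ and $J_1(1)=2$. In the strip $1/2\le\sigma\le2$ the function $1/J_\kappa(s)$ is holomorphic and $O(\abs s^{1/2})$.

\begin{lemma}\label{geometric}
The series $Z_\kappa(s,\chi)$ converges absolutely for $\sigma>1$. The difference
$$\wp_\kappa(E_\kappa(\cdot,s,\chi))-J_\kappa(s)Z_\kappa(s,\chi)$$
extends holomorphically to $\sigma>0$ and is $O(\abs s^2)$ for $1/2\le\sigma\le2$.
\end{lemma}

\begin{proof}
We sort the terms of $\wp_\kappa(E_\kappa)$ by double cosets. The identity contributes $\ell$. Any other double coset unfolds to $\overline\chi(\gamma)$ times the integral over $\gamma I$ of $\varphi_{0,s}(t)$, or of the normal derivative of $\varphi_{1,s}(t)$. Let $y$ be arclength on $\gamma I$, measured from the point closest to $I$.

If $\gamma I$ crosses $I$ at the angle $\vartheta$, then $t=\pm\sin\vartheta\sinh y$ on $\gamma I$. If it gives an orthogeodesic $o$ of length $\rho$, then $t=\pm\sinh\rho\cosh y$. With $C=C(o)$ this means
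\begin{equation}\label{onepluststwo}
1+t^2=C^2\cosh^2y\,\big(1-C^{-2}\tanh^2y\big).
\end{equation}
First take $\kappa=0$, $\chi=1$ and $s=\sigma>1$. A crossing contributes at least $J_0(\sigma)$, and an orthogeodesic contributes at least $J_0(\sigma)C^{-\sigma}$. So there are finitely many crossings, $Z_\kappa$ converges absolutely, and $\min_oC(o)>1$.

The normal derivative of $t$ along $\gamma I$ is the constant $\langle\gamma n,n\rangle$. Thus each crossing contributes a function that is holomorphic for $\sigma>0$ and $O(\abs s)$ in the strip.

Suppose that $o$ starts with velocity $e_1n$ and ends with velocity $e_2\gamma n$, where $e_i=\pm1$. Then $\sgn(o)=-e_1e_2$ and $\langle\gamma n,n\rangle=e_1e_2C=-\sgn(o)C$. We have
$$\varphi_{1,s}'(t)=-s(1+t^2)^{-(s+1)/2}+(s+1)(1+t^2)^{-(s+3)/2}.$$
By \eqref{onepluststwo}, $(1+t^2)^{-w/2}=(C\cosh y)^{-w}(1+O(\abs wC^{-2}))$ when $\Re w$ is bounded. For both values of $\kappa$ the contribution of $o$ is therefore
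$$\overline\chi(h(o))\sgn(o)^\kappa J_\kappa(s)C^{-s}+O(\abs s^2C^{-\sigma-2}),$$
uniformly for $\sigma$ in compact subsets of $(0,\infty)$. The errors are holomorphic and summable.
\end{proof}

\section{The twisted Laplacian}

Fix $z_0\in\HH$. For $\alpha\in\cH\otimes\C$ let $\Phi_\alpha(z)=\int_{z_0}^z\alpha$. This function is harmonic. On functions $v$ on $M$ we define
$$L(\alpha)v=e^{-\Phi_\alpha}\Delta(e^{\Phi_\alpha}v)=\Delta v-2(\alpha,dv)-(\alpha,\alpha)v.$$
Here $(\cdot,\cdot)$ is the pointwise inner product of $1$-forms, extended $\C$-bilinearly.

By analytic perturbation theory \cite[Ch.~VII]{kato}, for small $\alpha$ the operator $L(\alpha)$ has exactly one eigenvalue $\lambda(\alpha)$ near $0$, and this eigenvalue is simple. Let $v_\alpha$ be its eigenfunction of mean value $1$. Both depend holomorphically on $\alpha$, the latter in every Sobolev norm. Put
$$u_\alpha=e^{\Phi_\alpha}v_\alpha,\qquad\text{so that}\quad\Delta u_\alpha=\lambda(\alpha)u_\alpha.$$
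Since $\alpha$ is coclosed, integrating $L(\alpha)v_\alpha=\lambda(\alpha)v_\alpha$ over $M$ gives $V\lambda(\alpha)=-\int_M(\alpha,\alpha)v_\alpha$. The part of $L(\alpha)$ that is linear in $\alpha$ annihilates constants. Hence, for $\theta\in\cH$,
\begin{equation}\label{taylor}
v_\alpha=1+O(\norm\alpha^2),\qquad\lambda(i\theta)=\norm\theta^2/V+O(\norm\theta^4).
\end{equation}

For $\theta\in\cH_l$ let $\chi_\theta(\gamma)=\exp(i\int_\gamma\theta)$. The map $\theta\mapsto\chi_\theta$ identifies a small open ball $U\subset\cH_l$ about $0$ with a neighborhood of the trivial character in $\widehat H$. For $\theta\in U$ the function $u_{i\theta}$ is the ground state of $\Delta$ on $L^2(\chi_\theta)$. We write $\lambda(i\theta)=s_\theta(1-s_\theta)$ and take $U$ so small that
\begin{equation}\label{stheta}
3/4<s_\theta=1-\norm\theta^2/V+O(\norm\theta^4)\le1-\norm\theta^2/(2V).
\end{equation}

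\begin{lemma}\label{continuation}
If $U$ is small enough, there is $\delta\in(0,1/8)$ with the following property. For $\theta\in U$ the function
$$Z_\kappa(s,\chi_\theta)-\frac{R_\kappa(\theta)}{s-s_\theta}$$
is holomorphic and $O(\abs s^5)$ for $1-\delta\le\sigma\le2$. Here
\begin{equation}\label{residue}
R_\kappa(\theta)=b_\kappa(\theta)\,\abs{\wp_\kappa(u_{i\theta})}^2,
\end{equation}
and the $b_\kappa$ are positive continuous functions with
$$b_0(\theta)=\frac2{\pi V}+O(\norm\theta^2),\qquad b_1(\theta)=\frac\pi{2V}+O(\norm\theta^2).$$
For all other $\chi\in\widehat H$ the same holds for $Z_\kappa(s,\chi)$ without the polar term.
\end{lemma}

\begin{proof}
The eigenvalues of $\Delta$ on $L^2(\chi)$ are continuous in $\chi$. The eigenvalue $0$ occurs only for $\chi=1$, where it is simple. By compactness we can choose $\delta$ so that all eigenvalues other than the $\lambda(i\theta)$, $\theta\in U$, are at least $2\delta$. For $\sigma\ge1-\delta$ the distance from $s(1-s)$ to $[2\delta,\infty)$ is bounded below.

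By \eqref{shift},
$$E_\kappa(\cdot,s,\chi)=(s+\kappa)^2(\Delta-s(1-s))^{-1}E_\kappa(\cdot,s+2,\chi).$$
Elliptic regularity and the trace theorem, applied on a fixed compact part of $\HH$, give $\abs{\wp_\kappa(f)}\ll\norm f+\norm{\Delta f}$ for $f\in L^2(\chi)$. So the eigenvalues in $[2\delta,\infty)$ contribute to $\wp_\kappa(E_\kappa)$ a function that is holomorphic and $O(\abs s^4)$ for $1-\delta\le\sigma\le2$. With Lemma \ref{geometric} this settles the characters outside $U$.

Now let $\theta\in U$, $u=u_{i\theta}$ and $\lambda=\lambda(i\theta)$. The function $t\mapsto\int_0^\ell u(x,t)\,dx$ solves
$$-((1+t^2)p')'=\lambda p.$$
It therefore equals $\wp_0(u)p_{0,\lambda}+\wp_1(u)p_{1,\lambda}$, where $p_{0,\lambda}$ is the even solution with $p(0)=1$ and $p_{1,\lambda}$ is the odd solution with $p'(0)=1$. In the variable $r$ the equation reads $(p_r\cosh r)_r=-\lambda p\cosh r$. Hence $p_r^2+\lambda p^2$ does not increase with $\abs r$, and $\abs{p_{\kappa,\lambda}}\le1+\abs r$. Integrating the equation twice then gives $\abs{p_{\kappa,\lambda}-p_{\kappa,0}}\ll\lambda(1+\abs r)^2$. It follows that
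$$a_\kappa(s,\lambda)=(s+\kappa)^2\int_\R\varphi_{\kappa,s+2}(t)\,p_{\kappa,\lambda}(t)\,dt$$
is holomorphic and $O(\abs s^2)$ for $1/2\le\sigma\le2$, and that $a_\kappa(s_\theta,\lambda)=a_\kappa(1,0)+O(\lambda)$. Since $p_{0,0}=1$ and $p_{1,0}=\arctan t$, we find $a_0(1,0)=2$ and $a_1(1,0)=\pi$.

Unfolding gives $(s+\kappa)^2\langle E_\kappa(\cdot,s+2,\chi_\theta),u\rangle=a_\kappa(s,\lambda)\overline{\wp_\kappa(u)}$. So the ground state contributes $Q(s)/(s-s_\theta)$ to $\wp_\kappa(E_\kappa)/J_\kappa(s)$, where
$$Q(s)=\frac{a_\kappa(s,\lambda)\,\abs{\wp_\kappa(u)}^2}{(s+s_\theta-1)\,J_\kappa(s)\,\norm u^2}.$$
The function $(Q(s)-Q(s_\theta))/(s-s_\theta)$ is holomorphic and $O(\abs s)$ for $3/4\le\sigma\le2$. We put $R_\kappa(\theta)=Q(s_\theta)$ and use $\norm u^2=V+O(\norm\theta^2)$.
\end{proof}

Let $S_\kappa(X,\chi)=\sum_{C(o)\le X}\sgn(o)^\kappa\,\overline\chi(h(o))$.

\begin{theorem}\label{twisted}
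For $\theta\in U$ we have
$$S_\kappa(X,\chi_\theta)=R_\kappa(\theta)\frac{X^{s_\theta}}{s_\theta}+O(X^{1-\delta/7}).$$
For all other $\chi\in\widehat H$ we have $S_\kappa(X,\chi)=O(X^{1-\delta/7})$.
\end{theorem}

\begin{proof}
Let $0<\nu<1$. Choose a smooth nonincreasing function $W$ that equals $1$ on $[0,1]$, vanishes on $[1+\nu,\infty)$ and satisfies $W^{(j)}\ll_j\nu^{-j}$. Its Mellin transform is $O(\nu^{-6}\abs s^{-7})$ for $1/2\le\sigma\le2$.

We apply Mellin inversion on the line $\sigma=2$. The polar term of Lemma \ref{continuation} gives exactly $R_\kappa(\theta)\int_1^\infty W(x/X)x^{s_\theta-1}dx$. In the remaining integral we move the line to $\sigma=1-\delta$. Thus
$$\sum_o\sgn(o)^\kappa\,\overline\chi_\theta(h(o))\,W\Big(\frac{C(o)}X\Big)=R_\kappa(\theta)\frac{X^{s_\theta}}{s_\theta}+O(\nu X+\nu^{-6}X^{1-\delta}).$$
For the other characters the main term is absent.

Now take $\kappa=0$ and $\theta=0$, and subtract the formula at $X/(1+\nu)$ from the formula at $(1+\nu)X$. This shows that $O(\nu X+\nu^{-6}X^{1-\delta})$ orthogeodesics satisfy $X<C(o)\le(1+\nu)X$. So the smoothing can be removed within the same error. We choose $\nu=X^{-\delta/7}$.
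\end{proof}

\section{The residue near the trivial character}

In this section we show that $R_1$ does not vanish identically. Let $\tM=[\Gamma,\Gamma]\backslash\HH$ be the homology cover. The functions $\Phi_\alpha$ and $u_\alpha$ are defined on $\tM$. Let $\cT$ be the space of compactly supported distributions $T$ on $\tM$ such that $T(u_{i\theta})=0$ for all small $\theta\in\cH$. By holomorphy such a $T$ satisfies $T(u_\alpha)=0$ for all small complex $\alpha$. We shall prove that $\cT=0$.

Write $\cH\otimes\C=\cH^{1,0}\oplus\cH^{0,1}$ for the splitting into holomorphic and antiholomorphic forms. The Riemann surface $\tM$ is connected and noncompact, hence Stein. We use four classical facts, see \cite[Ch.~3]{forster}, \cite[Ch.~VII]{hormander} and \cite{malgrange}.
\begin{enumerate}
\item The operator $\bar\partial$ maps $C^\infty(\tM)$ onto the smooth $(0,1)$-forms, and $\Delta$ maps $C^\infty(\tM)$ onto itself.
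\item If the holomorphic $1$-forms $\eta_1,\eta_2$ on $\tM$ have no common zero, then every holomorphic $1$-form equals $f_1\eta_1+f_2\eta_2$ with $f_1,f_2$ holomorphic.
\item Polynomials in the $\Phi_\omega$, $\omega\in\cH^{1,0}$, are dense in the holomorphic functions on $\tM$. Indeed, the Abel--Jacobi embedding lifts to a closed embedding $\tM\to\C^g$, and by Cartan's Theorem B every holomorphic function on $\tM$ extends to $\C^g$.
\item Every compact subset of $\tM$ lies in a compact set whose complement has no relatively compact component.
\end{enumerate}

\begin{lemma}\label{firststep}
There is a set $\cZ\subset\cH^{1,0}$ of measure zero with the following property. Every $T\in\cT$ annihilates all holomorphic functions, and all harmonic functions of the form
$$e^{\Phi_\omega}(\Phi_\beta+v),\qquad\omega\in\cH^{1,0}\setminus\cZ,\quad\beta\in\cH^{0,1},\quad v\in C^\infty(M).$$
\end{lemma}

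\begin{proof}
For $\omega\in\cH^{1,0}$ we have $(\omega,\omega)=0$, so $L(\omega)1=0$. For small $\omega$ this gives $\lambda(\omega)=0$ and $u_\omega=e^{\Phi_\omega}$. Differentiating $T(e^{\Phi_\omega})=0$ at $\omega=0$ and using (iii), we see that $T$ annihilates all holomorphic functions.

Let $\mathcal W$ be the space of functions of mean zero in the second Sobolev space of $M$. Consider
$$A(\omega):\mathcal W\oplus\C\to L^2(M),\qquad(w,a)\mapsto L(\omega)w-a.$$
The operator $A(0)$ is invertible, and $A(\omega)-A(0)$ is compact and linear in $\omega$. By the analytic Fredholm theorem, $A(\omega)$ is invertible outside a proper analytic subset $\cZ$ of $\cH^{1,0}$. This set has measure zero and connected complement. Fix $\beta$, and for $\omega\notin\cZ$ define $w_\omega\in\mathcal W$ and $a_\omega\in\C$ by
\begin{equation}\label{linearized}
L(\omega)w_\omega-a_\omega=2(\omega,\beta).
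\end{equation}
By elliptic regularity $w_\omega$ is holomorphic in $\omega$ in every Sobolev norm.

For small $\omega$, differentiate $L(\alpha)v_\alpha=\lambda(\alpha)v_\alpha$ at $\alpha=\omega$ in the direction $\beta$. The result is \eqref{linearized}, with the derivatives of $v_\alpha$ and $\lambda(\alpha)$ in place of $w_\omega$ and $a_\omega$. So the derivative of $u_\alpha$ is $e^{\Phi_\omega}(\Phi_\beta+w_\omega)$, and
$$T\big(e^{\Phi_\omega}(\Phi_\beta+w_\omega)\big)=0.$$
By analytic continuation this holds for all $\omega\notin\cZ$. Finally,
$$\Delta\big(e^{\Phi_\omega}(\Phi_\beta+v)\big)=e^{\Phi_\omega}\big(L(\omega)v-2(\omega,\beta)\big).$$
If this vanishes, then $v-w_\omega$ is constant, because $A(\omega)$ is injective. Since $T(e^{\Phi_\omega})=0$, the lemma follows.
\end{proof}

\begin{lemma}\label{secondstep}
Every $T\in\cT$ annihilates all harmonic functions on $\tM$.
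\end{lemma}

\begin{proof}
By Lemma \ref{firststep}, (i) and the open mapping theorem, the rule $S(\bar\partial f)=T(f)$ defines a continuous functional $S$ on smooth $(0,1)$-forms. If $f$ is harmonic, then $\bar\partial f$ is antiholomorphic. So it suffices to show that $S$ annihilates all antiholomorphic $1$-forms.

For $\omega\in\cH^{1,0}$ put $\psi_\omega(\gamma)=\exp\int_\gamma(\overline\omega-\omega)$. The map $\omega\mapsto\psi_\omega$ is a homomorphism onto the torus of unitary characters of $\Gamma$. Its kernel is a lattice $\Lambda$ of rank $2g$. Call a unitary character $\psi\neq1$ \emph{good} if it is not the image of a point of $\cZ$. Almost every character is good.

Let $\psi$ be good, and let $\eta$ be a holomorphic $1$-form on $\tM$ with $\gamma^*\eta=\psi(\gamma)\eta$. Put $\xi_\omega=\overline{e^{\Phi_\omega}\eta}$. If $\psi_\omega=\psi$, then $e^{-\Phi_\omega}\xi_\omega$ is $\Gamma$-invariant. The Hodge decomposition on $M$ writes it as $\beta+\bar\partial v$ with $\beta\in\cH^{0,1}$ and $v\in C^\infty(M)$. The function $f=e^{\Phi_\omega}(\Phi_\beta+v)$ satisfies $\bar\partial f=\xi_\omega$, so it is harmonic. Lemma \ref{firststep} gives $S(\xi_\omega)=0$.

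Thus $F(\omega)=\overline{S(\xi_\omega)}$ vanishes on a coset of $\Lambda$. This function is entire on $\cH^{1,0}\cong\C^g$. It is of exponential type, since $S$ has compact support. Suppose $F\not\equiv0$. By Jensen's formula the part of its zero set in the ball of radius $R$ has $(2g-2)$-dimensional volume $O(R^{2g-1})$. By Lelong's inequality, a ball of fixed radius about any zero contains a part of the zero set whose volume is bounded below. See \cite{lg} for both results. The points of the coset therefore give volume $\gg R^{2g}$, a contradiction. So $F\equiv0$. Differentiating at $\omega=0$ and using (iii), we get
\begin{equation}\label{module}
S(\overline{f\eta})=0\quad\text{for all holomorphic }f.
\end{equation}

It remains to find two such forms $\eta$ without a common zero. They are the holomorphic sections of $K_M\otimes\mathcal L_\psi$, where $K_M$ is the canonical bundle and $\psi\mapsto\mathcal L_\psi$ is the usual isomorphism from the unitary characters to $\operatorname{Pic}^0(M)$. By the Riemann--Roch theorem, for $\psi\ne1$ these sections form a space of dimension $g-1\ge1$. They all vanish at a point $p$ only if $\mathcal L_\psi\cong\mathcal O(p-q)$ for some $q\in M$. For fixed $p$ this confines $\mathcal L_\psi$ to a curve, which has measure zero since $g\ge2$.

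Choose a good $\psi_1$ and a section $\eta_1\ne0$. It has finitely many zeros on $M$. We can therefore choose a good $\psi_2$ and a section $\eta_2$ that vanishes at none of them. Now (ii) and \eqref{module} complete the proof.
\end{proof}

\begin{theorem}\label{complete}
We have $\cT=0$. Equivalently, for $\theta$ in any small neighborhood of $0$ in $\cH$, the functions $u_{i\theta}$ span a dense subspace of $C^\infty(\tM)$.
\end{theorem}

\begin{proof}
The two statements are equivalent by the Hahn--Banach theorem. Let $K$ be a compact set as in (iv), and let $\cT_K$ consist of the elements of $\cT$ supported in $K$. We must show that $\cT_K=0$.

Let $T\in\cT_K$. By Lemma \ref{secondstep}, (i) and the open mapping theorem, the rule $(GT)(\Delta f)=T(f)$ defines a compactly supported distribution $GT$ with $\Delta GT=T$. It is harmonic outside $K$ and vanishes on an open subset of each component of $\tM\setminus K$. So it is supported in $K$. Moreover,
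$$\lambda(i\theta)\,(GT)(u_{i\theta})=T(u_{i\theta})=0,$$
and $\lambda(i\theta)\ne0$ for small $\theta\neq0$. Hence $G$ is an injective map of $\cT_K$ to itself.

Suppose $\cT_K\ne0$. Each application of $G$ gains two derivatives, so $\mathcal E=\cT_K\cap L^2$ is nonzero. Let $\Omega\supset K$ be a connected, relatively compact open set with smooth boundary. Then $\mathcal E$ is a closed subspace of $L^2(\Omega)$, and on $\mathcal E$ the map $G$ agrees with the inverse of the Dirichlet Laplacian of $\Omega$. This inverse is compact and selfadjoint, so its invariant subspace $\mathcal E$ contains a Dirichlet eigenfunction. That eigenfunction is real analytic on $\Omega$ and vanishes on $\Omega\setminus K$, which is impossible.
\end{proof}

For small $\alpha\in\cH_l\otimes\C$ put $P(\alpha)=\wp_1(u_\alpha)$. This function is holomorphic, it is real for real $\alpha$, and $P(0)=0$.

\begin{theorem}\label{order}
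The function $P$ is not identically zero. Let $P_k$, of degree $k$, be the first nonzero homogeneous term of its Taylor series. Then
$$R_0(\theta)=\frac{2\ell^2}{\pi V}+O(\norm\theta^2),\qquad R_1(\theta)=\frac\pi{2V}P_k(\theta)^2+O(\norm\theta^{2k+2}).$$
We have $k=1$ if and only if $[l]\ne0$, and then $P_1(\theta)=\pm\langle\theta,\tau\rangle$. If $l$ is simple and separating, then $k=2$.
\end{theorem}

\begin{proof}
By \eqref{taylor} the linear term of $P$ is
$$\wp_1(\Phi_\theta)=\pm\int_l*\theta=\pm\int_M\tau\wedge*\theta=\pm\langle\theta,\tau\rangle.$$
As $\tau\in\cH_l$, this term is nonzero exactly when $[l]\ne0$.

If $[l]=0$, then $\cH_l=\cH$, the geodesic $l$ lifts to a closed curve on $\tM$, and $\wp_1$ is a compactly supported distribution on $\tM$. Since $l$ is primitive, the curve passes only once through all but finitely many of its points. So $\wp_1\ne0$, and Theorem \ref{complete} gives $P\not\equiv0$.

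Since $u_{-i\theta}=\overline{u_{i\theta}}$, the real analytic functions $\abs{\wp_\kappa(u_{i\theta})}^2$ are even in $\theta$. The two expansions now follow from \eqref{residue}.

Finally, let $l$ be the boundary of a subsurface $D$. The complement of $D$ has positive genus, so there is a line of forms $\theta\in\cH$ whose periods on $D$ vanish. For these $\theta$ the function $u_{i\theta}$ is single-valued on $D$. Green's formula gives $P(i\theta)=\pm\lambda(i\theta)\int_Du_{i\theta}$, which has exact order $\norm\theta^2$. So $k=2$.
\end{proof}

\section{Calculating the bias}

We can now prove the results of the introduction. Put $Y=\log X$ and
$$N_\kappa(X,h)=\Ns_h(X)+(-1)^\kappa\No_h(X)=\int_{\widehat H}\chi(h)S_\kappa(X,\chi)\,d\chi,$$
where $d\chi$ is the Haar probability measure. On $U$ it equals $c_0\,d\theta$ for a constant $c_0>0$. By Theorem \ref{twisted},
$$N_\kappa(X,h)=c_0\int_UR_\kappa(\theta)\frac{X^{s_\theta}}{s_\theta}\chi_\theta(h)\,d\theta+O(X^{1-\delta/7}).$$
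From \eqref{stheta} we have
$$X^{s_\theta-1}=e^{-Y\norm\theta^2/V}+O\big(Y\norm\theta^4e^{-Y\norm\theta^2/(2V)}\big).$$
We insert Theorem \ref{order} and extend the integral to $\cH_l$. Uniformly in $h$ this gives
\begin{equation}\label{laplace}
N_\kappa(X,h)=c_0X\int_{\cH_l}q_\kappa(\theta)\,e^{-Y\norm\theta^2/V}\cos\Big(\int_h\theta\Big)\,d\theta+O\big(XY^{-d/2-\kappa k-1}\big),
\end{equation}
where $q_0=2\ell^2/(\pi V)$ and $q_1=\pi P_k^2/(2V)$.

\begin{proof}[Proof of Theorem \ref{main}]
For fixed $h$ the cosine is $1+O_h(\norm\theta^2)$. We take $\kappa=1$ in \eqref{laplace} and replace $\theta$ by $\theta/\sqrt Y$. This gives the stated formula with
$$c=\frac{\pi c_0}{2V}\int_{\cH_l}P_k(\theta)^2e^{-\norm\theta^2/V}\,d\theta.$$
The constant is positive because $P_k$ is a nonzero real polynomial. The assertions on $k$ are part of Theorem \ref{order}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
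Here $k=1$ and $P_1(\theta)^2=\langle\theta,\tau\rangle^2$. Let $\zeta\in\cH_l$ be defined by $\langle\theta,\zeta\rangle=\int_h\theta$. Then $\norm\zeta=\norm h$ and $\langle\tau,\zeta\rangle=h\cdot l$. With $a=V/(2Y)$ we have
$$\int_{\cH_l}e^{-Y\norm\theta^2/V}\cos\langle\theta,\zeta\rangle\,d\theta=(2\pi a)^{d/2}e^{-a\norm\zeta^2/2}.$$
Differentiating twice in the direction $\tau$, we see that inserting $\langle\theta,\tau\rangle^2$ in the integral multiplies it by $a\norm\tau^2-a^2(h\cdot l)^2$. For $\norm h\le B\sqrt Y$ the factor $e^{-a\norm\zeta^2/2}$ is bounded below. So \eqref{laplace} gives
$$\frac{N_1(X,h)}{N_0(X,h)}=\frac{\pi^2}{4\ell^2}\big(a\norm\tau^2-a^2(h\cdot l)^2\big)+O_B(Y^{-2}),$$
which is the claim.
\end{proof}

\begin{proof}[Proof of Corollary \ref{residues}]
By Theorem \ref{order}, the set of $\theta\in U$ with $R_1(\theta)>0$ and $s_\theta>1-\delta/7$ is open and nonempty. For all large $m$ it therefore contains points with $\chi_\theta^m=1$. Among these finitely many points, let $\Theta$ be the set at which $s_\theta$ takes its largest value $s_*$. By orthogonality and Theorem \ref{twisted},
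$$\sum_{\substack{C(o)\le X\\h(o)\in h+mH}}\sgn(o)=\big(c_m(h)+o(1)\big)X^{s_*},\qquad c_m(h)=\frac1{s_*\abs{H/mH}}\sum_{\theta\in\Theta}R_1(\theta)\chi_\theta(h).$$
The numbers $c_m(h)$ are real, and $c_m(0)>0$. Since $R_1(0)=0$, the trivial character does not occur in the last sum. Hence the $c_m(h)$ sum to zero over $H/mH$, and one of them is negative.
\end{proof}

\begin{remark}
Theorem \ref{local} can be read informally as follows. The two ends of a same-side return move across $l$ in opposite directions, and their effects on $h(o)\cdot l$ cancel. The two ends of an opposite-side return move in the same direction, and their effects add. The main term is the one obtained by comparing a centered Gaussian with the average of its two translates by $\pm\pi\norm\tau^2/\ell$. The centered law is larger near $0$ and smaller in the tails. The difference has total mass zero, so a bias of this size is invisible when all classes are counted together.
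\end{remark}

\begin{thebibliography}{99}
\bibitem{bv} C. Burrin and M. Voskou, \emph{A bias phenomenon on hyperbolic surfaces with small spectral gap}, arXiv:2612.45432.
\bibitem{forster} O. Forster, \emph{Lectures on Riemann surfaces}, Graduate Texts in Mathematics 81, Springer, 1981.
\bibitem{good} A. Good, \emph{Local analysis of Selberg's trace formula}, Lecture Notes in Mathematics 1040, Springer, 1983.
\bibitem{gt} C. Guillarmou and L. Tzou, \emph{Calder\'on inverse problem with partial data on Riemann surfaces}, Duke Math. J. 158 (2011).
\bibitem{hormander} L. H\"ormander, \emph{An introduction to complex analysis in several variables}, 3rd ed., North-Holland, 1990.
\bibitem{huber} H. Huber, \emph{\"Uber eine neue Klasse automorpher Funktionen und ein Gitterpunktproblem in der hyperbolischen Ebene I}, Comment. Math. Helv. 30 (1956).
\bibitem{kato} T. Kato, \emph{Perturbation theory for linear operators}, 2nd ed., Springer, 1976.
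\bibitem{ks} A. Katsuda and T. Sunada, \emph{Homology and closed geodesics in a compact Riemann surface}, Amer. J. Math. 110 (1988).
\bibitem{kt} H. Kn\"orrer and E. Trubowitz, \emph{A directional compactification of the complex Bloch variety}, Comment. Math. Helv. 65 (1990).
\bibitem{kv} P. Kuchment and B. Vainberg, \emph{On absence of embedded eigenvalues for Schr\"odinger operators with perturbed periodic potentials}, Comm. Partial Differential Equations 25 (2000).
\bibitem{km} S. Kudla and J. Millson, \emph{Harmonic differentials and closed geodesics on a Riemann surface}, Invent. Math. 54 (1979).
\bibitem{lg} P. Lelong and L. Gruman, \emph{Entire functions of several complex variables}, Springer, 1986.
\bibitem{malgrange} B. Malgrange, \emph{Existence et approximation des solutions des \'equations aux d\'eriv\'ees partielles et des \'equations de convolution}, Ann. Inst. Fourier 6 (1956).
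\bibitem{mmw} K. Martin, M. McKee and E. Wambach, \emph{A relative trace formula for a compact Riemann surface}, Int. J. Number Theory 7 (2011).
\bibitem{pr} Y. N. Petridis and M. S. Risager, \emph{The distribution of values of the Poincar\'e pairing for hyperbolic Riemann surfaces}, J. Reine Angew. Math. 579 (2005).
\bibitem{ps} R. Phillips and P. Sarnak, \emph{Geodesics in homology classes}, Duke Math. J. 55 (1987).
\bibitem{risager} M. S. Risager, \emph{On the distribution of modular symbols for compact surfaces}, Int. Math. Res. Not. (2004).
\end{thebibliography}

\end{document}
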